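\documentclass[prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Global Future Asymptotic Behaviour of Non-Tilted Bianchi Class B Models with and without Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time limit of every expanding, non-tilted, non-exceptional Bianchi class B fluid model is determined, for all equations of state $-1\le w\le1$ and all constant nonnegative expansion-normalized bulk and shear viscosity coefficients. The main tool is a new monotone function, the larger eigenvalue of a $2\times2$ matrix built from the shear and the spatial curvature. We prove that with any nonzero viscosity, all models of Types IV, V and VII$_h$ isotropize, while those of Type VI$_h$ approach an explicit anisotropic solution unless the bulk viscosity reaches a critical value. Below that value, the squared Hubble-normalized shear of a Type IV model decays like $1/\ln t$, with a coefficient independent of the initial data. Without viscosity, we prove that every model with $w>-\frac13$ approaches a vacuum plane wave or the Collins solution, which establishes a conjecture of Hewitt and Wainwright.
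\end{abstract}
\maketitle

\section{Introduction}

Whether an anisotropic universe evolves towards a Friedmann-Lema\^{\i}tre (FL) state is a question about all initial data, and a linear stability analysis cannot settle it. Global results for the Bianchi models come from monotone functions. Heinzle and Uggla \cite{HU} explained how to construct these for class A, but class B has been less tractable. Collins and Hawking \cite{CH} showed that the open FL models are unstable within Type VII$_h$. Hewitt and Wainwright \cite{HW} wrote the non-exceptional class B perfect-fluid equations as a dynamical system on a compact state space, and the vacuum, stiff and inflationary cases are understood \cite{HW,WE}. For $-\frac13<w<1$, which includes dust and radiation, they found that the local sinks are vacuum plane waves and the Collins solution \cite{Collins}, and conjectured that these describe the late-time behaviour. As Billyard et al.\ \cite{Billyard} point out, they found no monotone function on the full state space in this range. Carr and Coley \cite{CC} later described the conjectured behaviour as typical, and perhaps generic, and we know of no subsequent proof. The rigorous analysis of Radermacher \cite{Rad} concerns the initial singularity.

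Viscosity is a natural mechanism for removing anisotropy. Coley and van den Hoogen \cite{CvdH} studied its effect on diagonal Type V models. Kohli and Haslam \cite{KH} considered Type IV with constant expansion-normalized viscosity coefficients, and identified the flat FL, open FL and Milne solutions as the future attractors. For the last two, their evidence was a linearization with a zero eigenvalue, together with numerical experiments. Shogin, Amundsen and Hervik \cite{SAH} studied Types IV and V in the Israel-Stewart theory, where they conjectured global attractors from numerical runs and observed a very slow decay of the shear.

In this paper we treat the fluid of \cite{KH}, including its inviscid limit, in all non-exceptional class B geometries. We construct a function that is monotone along every class B orbit, and use it to prove that each orbit converges to a single equilibrium point. We also identify the limit, and for Type IV we obtain the exact rate of approach to the open FL and Milne solutions. The complete classification is stated in Section \ref{sec:conc}. All of the arguments are analytic.

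\section{The Energy-Momentum Tensor}

We use units with $8\pi G=c=1$ and take a fluid without heat conduction, whose four-velocity $u^a$ is normal to the homogeneous hypersurfaces:
\begin{equation}\label{eq:T}
T_{ab}=\mu u_au_b+(w\mu-3\xi H)(g_{ab}+u_au_b)-2\eta\sigma_{ab},\qquad \xi=3\xi_0H,\quad \eta=3\eta_0H .
\end{equation}
Here $\mu\ge0$ is the energy density, $H>0$ is the Hubble parameter and $\sigma_{ab}$ is the shear. The constants satisfy $-1\le w\le1$ and $\xi_0,\eta_0\ge0$. It is convenient to write
\begin{equation}
\alpha=1+3w\le4,\qquad \beta=9\xi_0\ge0,\qquad m=1+\frac{\eta}{H}=1+3\eta_0\ge1 .
\end{equation}
We call the fluid \emph{inviscid} if $\beta=0$ and $m=1$, and \emph{viscous} otherwise.

\section{Bianchi Class B Universe Dynamics}

Let $\Sigma_{ij}$, $N_{ij}$ and $A_i$ be the Hubble-normalized shear and commutation functions of an orthonormal frame \cite{EM,WE}. In class B we may take $A_i=(A,0,0)$ with $A>0$, and then $N_{1i}=0$. The momentum constraint gives $\Sigma_{12}=\Sigma_{13}=0$, except in the exceptional models of Type VI$_{-1/9}$, which we exclude. Let $\tilde\Sigma_{IJ}$ and $\tilde N_{IJ}$, with $I,J\in\{2,3\}$, be the trace-free parts of the remaining $2\times2$ blocks. Following \cite{HW}, but writing $s$ for $-\Sigma_+$, we define
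\begin{gather}
s=-\tfrac12(\Sigma_{22}+\Sigma_{33}),\qquad N_+=\tfrac12(N_{22}+N_{33}),\nonumber\\
\tilde\Sigma=\tfrac16\tilde\Sigma^{IJ}\tilde\Sigma_{IJ},\qquad
\Delta=\tfrac16\tilde\Sigma^{IJ}\tilde N_{IJ},\qquad
\tilde N=\tfrac16\tilde N^{IJ}\tilde N_{IJ}=\tfrac13\left(N_+^2-\kappa A^2\right).
\end{gather}
The constant $\kappa$ equals $1/h<0$ for Type VI$_h$, which includes Type III, and $1/h>0$ for Type VII$_h$. It vanishes for Type IV, where $N_+\neq0$, and for Type V, where $N_+=0$.

The perfect-fluid equations for these variables are derived in \cite{HW} (see also \cite{Rad}). Viscosity changes them in two places. The bulk term alters the pressure in the deceleration parameter $q$. The anisotropic stress adds $-2\eta\sigma_{ij}$ to $\dot\sigma_{ij}$, and hence $-2(m-1)\Sigma_{ij}$ to $\Sigma_{ij}'$. Here a prime denotes $d/d\tau$, with $dt/d\tau=1/H$ and $H'=-(1+q)H$. Since $s$ and $\Delta$ are linear in the shear and $\tilde\Sigma$ is quadratic, we obtain
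\begin{equation}\label{eq:sys}
\begin{aligned}
s'&=(q-2m)s+2\tilde N,\\
\tilde\Sigma'&=2(q-2m)\tilde\Sigma+4sA^2-4\Delta N_+,\\
\Delta'&=2(q-s-m)\Delta+2(\tilde\Sigma-\tilde N)N_+,\\
A'&=(q-2s)A,\\
N_+'&=(q-2s)N_++6\Delta,
\end{aligned}
\end{equation}
where
\begin{equation}\label{eq:q}
q=2\Sigma^2+\tfrac12(\alpha\Omega-\beta),\qquad \Sigma^2=s^2+\tilde\Sigma,\qquad \Omega=\frac{\mu}{3H^2}.
\end{equation}
The constraints do not involve the stresses, and read
\begin{equation}\label{eq:con}
\tilde\Sigma\tilde N-\Delta^2=s^2A^2,\qquad \Omega=1-\Sigma^2-A^2-\tilde N .
\end{equation}
For Type IV this is the physical model of \cite{KH}. We do not use the reduced system printed there, which lacks a factor of $A$ in its $\Sigma_3$ equation and does not preserve its constraint. Its shear damping is also normalized differently, which amounts to rescaling $\eta_0$.

Two auxiliary equations follow from Eqs.\ (\ref{eq:sys})--(\ref{eq:con}):
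\begin{align}
\tilde N'&=2(q-2s)\tilde N+4\Delta N_+,\label{eq:N}\\
\Omega'&=(2q-\alpha)\Omega+\beta+4(m-1)\Sigma^2
=4(\Omega+m-1)\Sigma^2+(1-\Omega)(\beta-\alpha\Omega).\label{eq:Om}
\end{align}
The state space $\mathcal D$ is defined by Eq.\ (\ref{eq:con}) and $\tilde\Sigma,\tilde N,A,\Omega\ge0$. It is compact and forward invariant. The $\omega$-limit set of an orbit, which we denote by $\omega$, is therefore nonempty, compact and connected. It consists of complete orbits, that is, orbits that lie in $\mathcal D$ for all $\tau\in\mathbb R$. In particular, an orbit converges whenever $\omega$ is finite.

We call an orbit non-vacuum if $\Omega$ does not vanish identically for $\tau\ge0$. By Eq.\ (\ref{eq:Om}), such an orbit has $\Omega>0$ at all late times, while on a vacuum orbit the viscous stresses vanish. We also note that, by the $s$ equation and Eq.\ (\ref{eq:con}),
\begin{equation}\label{eq:FL}
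\Sigma^2=0\ \text{on an interval}\quad\Longrightarrow\quad \tilde N=\Delta=0,\quad N_+^2=\kappa A^2,\quad A^2=1-\Omega\quad\text{there}.
\end{equation}
The system is invariant under $(\Delta,N_+)\to(-\Delta,-N_+)$, and we give the same name to equilibrium points related by this symmetry.

\section{The Equilibrium Points}

We describe only the points that will occur as future limits. Section \ref{sec:late} shows that no others do.

\subsection{The FL Points}

The flat FL point $F$ is the origin, where $\Omega=1$ and $q=\frac12(\alpha-\beta)$. If $\kappa\ge0$ and $\beta<\alpha$, there is also the open FL point
\begin{equation}\label{eq:O}
O:\quad s=\tilde\Sigma=\Delta=\tilde N=0,\qquad A^2=1-\frac\beta\alpha,\qquad \Omega=\frac\beta\alpha,\qquad q=0 .
\end{equation}
For $\beta=0$ it is the Milne universe. If $\kappa\ge0$ and $\alpha=\beta=0$, every state of the form (\ref{eq:FL}) is an FL equilibrium point.

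\subsection{The Plane-Wave Points}

For an inviscid fluid there is an arc of vacuum plane waves \cite{HW},
\begin{equation}\label{eq:P}
P(s):\quad A=1-s,\qquad \tilde\Sigma=\tilde N=s(1-s),\qquad \Delta=0,\qquad 0\le s<1,
\end{equation}
on which $\Omega=0$, $\Sigma^2=s$ and $q=2s$. The point $P(0)$ is the Milne universe. For Type VI$_h$, the condition $N_+^2=3\tilde N+\kappa A^2\ge0$ restricts the arc to $s\ge b$, where
\begin{equation}
b=\frac{\kappa}{\kappa-3}=\frac1{1-3h}\in(0,1).
\end{equation}

\subsection{The Viscous Collins Point}

Let $\kappa<0$ and $\beta<\alpha$. The set $\mathcal S=\{N_+=\Delta=0,\ A>0\}$ is invariant. Writing $K=A^2+\tilde N$, we have on $\mathcal S$
\begin{equation}
\tilde N=bK,\qquad \tilde\Sigma=\frac{1-b}{b}s^2,\qquad \Sigma^2=\frac{s^2}{b},\qquad \Omega=1-\frac{s^2}b-K,
\end{equation}
and the dynamics reduces to the planar system
\begin{equation}\label{eq:planar}
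s'=(q-2m)s+2bK,\qquad K'=2(q-2s)K .
\end{equation}
Let $\mathcal U\subset\mathcal S$ be the convex region $K>0$, $\Omega>0$. An equilibrium point in $\mathcal U$ has
\begin{equation}\label{eq:C1}
q=2s,\qquad K=\frac{s(m-s)}b,\qquad \Omega=1-\frac{ms}b,\qquad 0<s<\frac bm .
\end{equation}
By Eq.\ (\ref{eq:q}), these points correspond to the roots in $(0,b/m)$ of
\begin{equation}
\chi(s)=4s^2-(4b+\alpha m)s+b(\alpha-\beta).
\end{equation}
We have $\chi(0)>0$ and $\chi(b/m)=-4b^2(m-1)/m^2-b\beta$. For a viscous fluid the latter is negative, so there is exactly one such root,
\begin{equation}\label{eq:C2}
s_*=\tfrac18\left[4b+\alpha m-\sqrt{(4b+\alpha m)^2-16b(\alpha-\beta)}\right],
\end{equation}
and $d\chi/ds<0$ there. For an inviscid fluid $\chi=(4s-\alpha)(s-b)$, and the same holds if and only if $\alpha<4b$, with $s_*=\alpha/4$. We denote this equilibrium point by $C$. In the inviscid case it is the Collins solution \cite{Collins}.

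\begin{lemma}\label{lem:planar}
Let $\kappa<0$ and $\beta<\alpha$, and suppose that the fluid is viscous or that $\alpha<4b$. Then $\{C\}$ is the only nonempty compact invariant subset of $\mathcal U$.
\end{lemma}

\noindent\emph{Proof.} Let $\mathbf f$ be the vector field (\ref{eq:planar}). We have $\partial_sq=(4-\alpha)s/b$ and $\partial_Kq=-\alpha/2$, as well as $(4-\alpha)\Sigma^2-\alpha K=2q+\beta-\alpha$. Hence
\begin{equation}
K\Omega\,\operatorname{div}\frac{\mathbf f}{K\Omega}
=q-2m+(4-\alpha)\Sigma^2-\alpha K-\frac{\Omega'}{\Omega}
=q-2m-\frac{\beta(1-\Omega)+4(m-1)\Sigma^2}{\Omega}.
\end{equation}
This is negative because $q\le2\Sigma^2+2\Omega=2(1-K)$. By Dulac's criterion, $\mathcal U$ contains no periodic orbit. At $C$, the same expression is the trace of $D\mathbf f$, and the determinant is $2K(4b+\alpha m-8s_*)=-2K\,d\chi/ds>0$. Thus $C$ is a sink in $\mathcal U$.

Now take an orbit in a compact invariant subset of $\mathcal U$. By the Poincar\'e-Bendixson theorem, its past limit set contains an equilibrium point, which must be $C$. The only orbit that accumulates on a sink in the past is the sink itself. \hfill$\square$

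\subsection{Bifurcations}

As $\xi_0$ increases to $\frac19(1+3w)$, both $O$ and $C$ merge with $F$. The bifurcation line found for Type IV in \cite{KH} is therefore common to all of the types considered here. For an inviscid fluid, $C$ also merges with $P(b)$ at $\alpha=4b$, that is, at $w=(1+h)/(1-3h)$.

\section{Global Late-Time Behaviour}\label{sec:late}

Throughout this section, the orbit under consideration has $A>0$.

\subsection{A Monotone Function}\label{sec:mono}

Consider the positive semidefinite matrix
\begin{equation}
X=\begin{pmatrix}x&\delta\\ \delta&y\end{pmatrix}=\frac1{A^2}\begin{pmatrix}\tilde\Sigma&\Delta\\ \Delta&\tilde N\end{pmatrix},
\end{equation}
and let $\Lambda\ge\lambda\ge0$ be its eigenvalues, so that
\begin{equation}\label{eq:Lam}
\Lambda=\frac{\tilde\Sigma+\tilde N+\sqrt{(\tilde\Sigma-\tilde N)^2+4\Delta^2}}{2A^2}.
\end{equation}
Equivalently, $2A\sqrt\Lambda=(\tilde\Sigma+\tilde N+2sA)^{1/2}+(\tilde\Sigma+\tilde N-2sA)^{1/2}$. The two terms may be regarded as the amplitudes of gravitational waves travelling in opposite directions along $A_i$. Such a splitting is familiar from light-cone estimates for Gowdy spacetimes \cite{Moncrief}, but to our knowledge $\Lambda$ has not been used for the Bianchi models.

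The constraints (\ref{eq:con}) say that $\Lambda\lambda=s^2/A^2$ and $1-\Omega=s^2+A^2+A^2(\Lambda+\lambda)$. Since $2\sqrt{\Lambda\lambda}\le\Lambda+\lambda\le2\Lambda$, it follows that
\begin{equation}\label{eq:ineq}
|s|\le A\Lambda,\qquad (|s|+A)^2\le1-\Omega\le(1+\Lambda)^2A^2 .
\end{equation}
Eqs.\ (\ref{eq:sys}) and (\ref{eq:N}) give evolution equations for $X$ from which $q$ has cancelled:
\begin{equation}\label{eq:X}
x'=-4(m-s)x+4s-4\delta N_+,\qquad
\delta'=-2(m-s)\delta+2(x-y)N_+,\qquad
y'=4\delta N_+ .
\end{equation}

\begin{lemma}\label{lem:mono}
The function $\Lambda$ is nonincreasing along every orbit in $\mathcal D$ with $A>0$. At any time at which it is differentiable, and for any unit vector $e=(e_1,e_2)$ with $Xe=\Lambda e$,
\begin{equation}\label{eq:mono}
\Lambda'=-4e_1^2\left[(m-s-A)\Lambda+(A\Lambda-s)\right],
\end{equation}
where both terms in the square bracket are nonnegative.
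\end{lemma}

\noindent\emph{Proof.} Fix such a time and such a vector. The function $\Lambda(\tau)-e^TX(\tau)e$ is nonnegative and vanishes at that time, so $\Lambda'=e^TX'e$ there. By Eq.\ (\ref{eq:X}),
\begin{equation}
e^TX'e=-4(m-s)e_1(xe_1+\delta e_2)+4se_1^2+4N_+\left[e_2(xe_1+\delta e_2)-e_1(\delta e_1+ye_2)\right].
\end{equation}
Substituting $xe_1+\delta e_2=\Lambda e_1$ and $\delta e_1+ye_2=\Lambda e_2$ removes the $N_+$ term and yields Eq.\ (\ref{eq:mono}). By Eq.\ (\ref{eq:ineq}), $s+A\le1\le m$ and $s\le A\Lambda$. Finally, $\Lambda$ is locally Lipschitz in $\tau$, so $\Lambda'\le0$ almost everywhere implies that it is nonincreasing. \hfill$\square$

\medskip
To apply the LaSalle invariance principle, we need the orbits on which $\Lambda$ is constant.

\begin{lemma}\label{lem:rigid}
Suppose that $\Lambda$ is a positive constant on a complete orbit with $A>0$. Then either the fluid is inviscid and the orbit is the point $P(s)$ with $s/(1-s)=\Lambda$, or $\kappa<0$ and the orbit lies in $\mathcal U\cap\{|s|<b\}$.
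\end{lemma}

\noindent\emph{Proof.} Eq.\ (\ref{eq:mono}) holds at all times, with $\Lambda'=0$. Suppose first that at some time there is an eigenvector for $\Lambda$ with $e_1\ne0$. Then $s=A\Lambda$ and $s+A=m$. The first relation gives $\lambda=\Lambda$, so $X$ is $s/A$ times the identity. The second, with Eq.\ (\ref{eq:ineq}), gives $m=1$ and $\Omega=0$. Since $\Omega\ge0$ along the complete orbit, $\Omega'=0$ at that time, and so $\beta=0$. The point is therefore the equilibrium point (\ref{eq:P}).

Otherwise, $(0,1)$ spans the eigenspace of $\Lambda$ at all times, so $\delta\equiv0$ and $x<y=\Lambda$. The $\delta$ equation gives $N_+\equiv0$. Hence $\kappa=-3y<0$ and the orbit lies in $\mathcal S$. The inequalities $\tilde\Sigma<\tilde N$ and $\Omega\ge0$ give $(1-b)s^2/b<bK\le b-s^2$, that is, $|s|<b$.

It remains to exclude $\Omega(\tau_0)=0$. In that case, the first form of Eq.\ (\ref{eq:Om}) forces both $\Omega$ and $\beta+4(m-1)\Sigma^2$ to vanish for all $\tau\le\tau_0$. Since $\tilde N>0$, Eq.\ (\ref{eq:FL}) shows that $\Sigma^2$ does not vanish identically there, so the fluid is inviscid. Eq.\ (\ref{eq:planar}) then gives $(b-s)'=-2K(b-s)$, with $K=1-s^2/b>1-b$. This makes $b-s$ unbounded as $\tau\to-\infty$, a contradiction. \hfill$\square$

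\subsection{$9\xi_0\ge1+3w$}\label{sec:flat}

This range needs only the standard argument based on $\Omega$ \cite{HW,WE,KH}. Since $\beta-\alpha\Omega=\beta(1-\Omega)+(\beta-\alpha)\Omega\ge0$, both terms in the second form of Eq.\ (\ref{eq:Om}) are nonnegative. On a non-vacuum orbit, $\Omega$ therefore has a limit $\Omega_\infty>0$, and both terms vanish on $\omega$. Thus $\Sigma^2=0$ on $\omega$, and by Eq.\ (\ref{eq:FL}) $\omega$ has at most two points. The orbit converges to an FL point with $A^2=1-\Omega_\infty$.

If $\Omega_\infty<1$, the vanishing of the second term requires $\alpha=\beta=0$, and $N_+^2=\kappa A^2$ requires $\kappa\ge0$. In all other cases the limit is $F$. We remove this exception for Type IV in Section \ref{sec:rate}.

\subsection{$9\xi_0<1+3w$ (Viscous Fluid)}\label{sec:visc}

We begin with two steps that hold whenever $\beta<\alpha$, with or without viscosity.

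First, $A$ stays bounded away from zero. Let $\Lambda_0=\Lambda(0)$. By Lemma \ref{lem:mono} and Eq.\ (\ref{eq:ineq}), for $\tau\ge0$,
\begin{equation}
\frac{A'}A=\frac{\alpha-\beta}2+2\Sigma^2-2s-\frac\alpha2(1-\Omega)
\ge\frac{\alpha-\beta}2-2\Lambda_0A-\frac\alpha2(1+\Lambda_0)^2A^2 .
\end{equation}
The right side is positive for $A\le A_1$, for some $A_1>0$, so $A\ge\min\{A(0),A_1\}$. Consequently $\Lambda$ is continuous near $\omega$, and is equal on $\omega$ to its limit $\Lambda_\infty$.

Second, if $\Lambda_\infty=0$, then $\kappa\ge0$ and the orbit converges to $O$. Indeed, on $\omega$ we then have $\Sigma^2=\tilde N=0$ and $N_+^2=\kappa A^2$, so that $\kappa\ge0$ and
\begin{equation}
\Omega'=(1-\Omega)(\beta-\alpha\Omega).
\end{equation}
Here $\Omega=1-A^2$ remains in a compact subset of $[0,1)$ for all $\tau\in\mathbb R$, and the only solution with this property is $\Omega=\beta/\alpha$.

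Now let the fluid be viscous, so that the first alternative of Lemma \ref{lem:rigid} cannot occur. If $\kappa\ge0$, neither can the second. Hence $\Lambda_\infty=0$ and \emph{the orbit converges to $O$}. If $\kappa<0$, then $\Lambda_\infty>0$ and Lemma \ref{lem:rigid} gives $\omega\subset\mathcal U$. By Lemma \ref{lem:planar}, \emph{the orbit converges to $C$}.

\subsection{$\xi_0=\eta_0=0$, $w>-\frac13$ (Perfect Fluid)}\label{sec:inv}

Consider a non-vacuum orbit, which now satisfies $\Omega'=(2q-\alpha)\Omega$ with $\alpha>0$. If $\Lambda_\infty=0$, we have seen that $\kappa\ge0$ and that the limit is $O=P(0)$. We may thus assume that $\Lambda_\infty>0$, so that Lemma \ref{lem:rigid} applies to every orbit in $\omega$.

Suppose that $\kappa\ge0$, or that $\kappa<0$ and $\alpha\ge4b$. We claim that $\Omega=0$ on $\omega$. For $\kappa\ge0$ this is immediate from Lemma \ref{lem:rigid}. For $\kappa<0$, suppose that the maximum of $\Omega/A^2$ on $\omega$ is positive. It is then attained at a point with $|s|<b$, where
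\begin{equation}
\left(\ln\frac{\Omega}{A^2}\right)'=4s-\alpha<0 .
\end{equation}
This is impossible at a maximum along a complete orbit, which proves the claim. Hence $\omega$ consists of plane-wave points with $s=\Lambda_\infty/(1+\Lambda_\infty)$. There are at most two of these, so \emph{the orbit converges to a plane wave $P(s)$}. Since $\Omega\to0$ and $\Omega'/\Omega\to4s-\alpha$, the limit has $s\le\alpha/4$.

Suppose instead that $\kappa<0$ and $\alpha<4b$. Every point of $\omega$ with $\Omega=0$ is a plane wave with $s\ge b$, where $2q-\alpha\ge4b-\alpha>0$. By compactness there are $\epsilon,T>0$ such that $2q-\alpha>0$ along the orbit whenever $\tau\ge T$ and $\Omega\le\epsilon$. Thus $\Omega\ge\min\{\Omega(T),\epsilon\}>0$ for $\tau\ge T$, and Lemma \ref{lem:rigid} gives $\omega\subset\mathcal U$. By Lemma \ref{lem:planar}, \emph{the orbit converges to the Collins point $C$}.

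For a vacuum orbit, $\Omega=0$ on $\omega$ automatically, and we recover the known convergence to a plane wave \cite{HW}.

\subsection{The Rate of Isotropization for Type IV}\label{sec:rate}

Suppose that a Type IV orbit converges to an FL point with $A=A_*>0$. We may take $N_+=A\sqrt{3y}>0$, and define
\begin{equation}
\phi=\frac{s}{Ay},\qquad \psi=\frac{\delta}{y^{3/2}} .
\end{equation}
The first constraint becomes $x=\phi^2y+\psi^2y^2$. Using Eq.\ (\ref{eq:X}) and $(s/A)'=-2(m-s)s/A+2Ay$, we find the exact equations
\begin{equation}\label{eq:rate}
\phi'=-r\phi+2A,\qquad \psi'=-r\psi+2\sqrt3A(\phi^2-1),\qquad \left(\frac1y\right)'=-4\sqrt3A\psi,
\end{equation}
where $r=2(m-s)+4\sqrt3Ay\psi$. Since $|y\psi|\le\sqrt x\to0$, we have $r\to2m$.

Any solution of $z'=-rz+g$ with $r\to2m>0$ and $g\to g_*$ tends to $g_*/(2m)$. Applying this first to $\phi$ and then to $\psi$ gives
\begin{equation}
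\phi\to\frac{A_*}m,\qquad \psi\to-\frac{\sqrt3A_*(m^2-A_*^2)}{m^3},\qquad \frac1{\tau y}\to\frac{12A_*^2(m^2-A_*^2)}{m^3}.
\end{equation}
Now $\tilde N=A^2y$ and $\Sigma^2=A^2y\,(\phi^2+\phi^2y+\psi^2y)$. Provided that $A_*<m$, we conclude that
\begin{equation}\label{eq:law}
\tau\Sigma^2\to\frac{mA_*^2}{12(m^2-A_*^2)},\qquad \tau\tilde N\to\frac{m^3}{12(m^2-A_*^2)} .
\end{equation}
Because $q\to0$, we have $dt/d\tau=e^{\tau+o(\tau)}$, so $\tau$ may be replaced by $\ln t$. For a viscous fluid with $\beta<\alpha$, we have $A_*^2=1-\beta/\alpha<m^2$, and Eq.\ (\ref{eq:law}) holds on every Type IV orbit.

This also settles the case $\alpha=\beta=0$ left open in Section \ref{sec:flat}. If $0<A_*<1$, then Eq.\ (\ref{eq:law}) and $\Omega'\ge4\Omega\Sigma^2$ would make $\Omega$ unbounded. A non-vacuum Type IV orbit therefore converges to $F$.

Finally, we show that an inviscid Type IV orbit with $\alpha>0$ cannot converge to the Milne point, where $A_*=m=1$. Suppose that it does. Then $\Omega$ decays exponentially. The function $Z=(1-s)^2-A^2$ of \cite{HW} satisfies
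\begin{equation}
Z'=2(q-2)Z+(4-\alpha)(1-s)\Omega,
\end{equation}
so $Z$, and hence $1-s-A$, also decays exponentially. Eq.\ (\ref{eq:rate}) gives
\begin{equation}
\begin{pmatrix}\phi-1\\ \psi\end{pmatrix}'
=\begin{pmatrix}-r&-4\sqrt3Ay\\ 2\sqrt3A(\phi+1)&-r\end{pmatrix}
\begin{pmatrix}\phi-1\\ \psi\end{pmatrix}
-\begin{pmatrix}2(1-s-A)\\0\end{pmatrix}.
\end{equation}
The coefficient matrix converges to a matrix with both eigenvalues equal to $-2$, and the source decays exponentially. Hence $\psi$ decays exponentially. By Eq.\ (\ref{eq:rate}), $1/y$ is then bounded, which contradicts $y\to0$.

\subsection{General Equations of State}\label{sec:general}

The proof of Lemma \ref{lem:mono} used neither Eq.\ (\ref{eq:q}) nor the constancy of $m$. We may therefore allow an arbitrary pressure and an arbitrary $\eta\ge0$, keeping $\mu\ge0$. Suppose that the solution exists for all $\tau\ge0$, and that $q$ and $m=1+\eta/H$ are continuous and bounded. We claim that for Types IV, V and VII$_h$,
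\begin{equation}\label{eq:general}
\liminf_{\tau\to\infty}\left(\Omega+\frac\eta H\right)>0\quad\Longrightarrow\quad \Sigma^2\to0\ \text{ and }\ \tilde N\to0 .
\end{equation}

Since $|s|$, $\tilde\Sigma$ and $\tilde N$ are all at most $A\Lambda$, it is enough to prove that $A\Lambda\to0$, and we may assume that $\Lambda_\infty>0$. By Eq.\ (\ref{eq:ineq}), there is an $\epsilon>0$ such that $m-s-A\ge\eta/H+\Omega/2\ge\epsilon$ at late times. As $\Lambda-y=(\Lambda-\lambda)e_1^2$, Eq.\ (\ref{eq:mono}) then gives
\begin{equation}
\Lambda'\le-4\epsilon(\Lambda-y).
\end{equation}
The quantities $X$, $A$ and $N_+$ are bounded and have bounded derivatives. Thus $\Lambda-y\ge0$ is integrable and Lipschitz, and so tends to zero. It follows that $\delta^2=(\Lambda-x)(\Lambda-y)\to0$.

Next, $\delta'=2(x-y)N_++o(1)$. Since $\delta\to0$ and $(x-y)N_+$ is Lipschitz, we must have $(x-y)N_+\to0$. For $\kappa\ge0$ we have $N_+^2\ge3yA^2$, with $y\to\Lambda_\infty>0$, so $A(x-y)\to0$ and $A(x-\Lambda)\to0$. Eqs.\ (\ref{eq:sys}) and (\ref{eq:X}) now give
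\begin{equation}
\left[A(x-y)\right]'=-4A\left[(m-s)\Lambda-s\right]+o(1)\le-4\epsilon A\Lambda+o(1).
\end{equation}
Hence the integral of $A\Lambda$ over $[\tau,\tau+1]$ tends to zero. Since $A\Lambda$ is nonnegative and Lipschitz, $A\Lambda\to0$, which proves Eq.\ (\ref{eq:general}).

\subsection{Interpretation of the Results}

For Type IV with nonzero viscosity, the three attractors proposed by Kohli and Haslam \cite{KH} attract all initial data. The zero eigenvalue that they found at the open FL point corresponds to the slow decay in Eq.\ (\ref{eq:law}). Their Milne case was stated for $\eta_0\ge0$, and must be restricted to $\eta_0>0$: without viscosity, no Type IV orbit in that range approaches the Milne point. Isotropization here means $\Sigma^2\to0$. It is weaker than the notion of Collins and Hawking \cite{CH}, which also requires the accumulated distortion to converge, and which Type IV cannot satisfy.

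For a perfect fluid, Section \ref{sec:inv} proves the late-time conjecture of Hewitt and Wainwright \cite{HW} for every orbit, with no genericity assumption. In particular, all of these models are asymptotically self-similar. The absence of tilt matters, since Hervik, van den Hoogen and Coley \cite{HHC} found an attracting closed orbit among the tilted Type IV models. Our argument does not cover the exceptional Type VI$_{-1/9}$ models, whose future attractor is the subject of a separate conjecture \cite{HHW}, or the Israel-Stewart fluids of \cite{SAH}.

\section{Conclusions}\label{sec:conc}

We have shown that the function $\Lambda$ of Eq.\ (\ref{eq:Lam}) is monotone for all non-tilted, non-exceptional class B models with the source (\ref{eq:T}). Sections \ref{sec:mono}--\ref{sec:rate} prove the following classification.

\medskip
\noindent\textbf{Theorem.} \emph{Let $-1\le w\le1$ and $\xi_0,\eta_0\ge0$. The Hubble-normalized state of every expanding, non-vacuum, non-tilted, non-exceptional Bianchi class B model with the source (\ref{eq:T}) converges to a single equilibrium point as $\tau\to\infty$. The limit is as follows.}
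\begin{enumerate}
\item $9\xi_0\ge1+3w$: the flat FL solution. The only exception is $w=-\frac13$, $\xi_0=0$ in Types V and VII$_h$, where the limit is an FL solution that may be open.

\item $9\xi_0<1+3w$, $(\xi_0,\eta_0)\neq(0,0)$, Types IV, V and VII$_h$: the open FL solution with $\Omega_*=9\xi_0/(1+3w)$, which is the Milne universe if $\xi_0=0$. For Type IV,
\begin{equation}
\lim_{t\to\infty}\Sigma^2\ln t=\frac{(1+3\eta_0)(1-\Omega_*)}{12\left[(1+3\eta_0)^2-1+\Omega_*\right]} .
\end{equation}

\item $9\xi_0<1+3w$, $(\xi_0,\eta_0)\neq(0,0)$, Type VI$_h$: the anisotropic solution $C$ of Eqs.\ (\ref{eq:C1}) and (\ref{eq:C2}).

\item $\xi_0=\eta_0=0$, $w>-\frac13$, Types IV, V and VII$_h$: a vacuum plane wave with $\Sigma^2\le\frac14(1+3w)$. It is the Milne universe for Type V, where $\tilde N\equiv0$, and is never the Milne universe for Type IV.

\item $\xi_0=\eta_0=0$, $w>-\frac13$, Type VI$_h$: the Collins solution if $w<\frac{1+h}{1-3h}$, and otherwise a vacuum plane wave with $\frac1{1-3h}\le\Sigma^2\le\frac14(1+3w)$.
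\end{enumerate}

An arbitrarily small viscosity of either kind thus isotropizes every model of Types IV and VII$_h$. By Eq.\ (\ref{eq:general}), this conclusion persists for general equations of state, under the hypotheses of Section \ref{sec:general}, as long as $\Omega+\eta/H$ stays bounded away from zero. For Type VI$_h$, a non-vacuum model isotropizes exactly when $\xi_0\ge\frac19(1+3w)$, however large the shear viscosity may be.

\end{document}
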